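\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\ls}{\mathcal{LS}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ch}{\mathrm{ch}_E}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\subjclass[2020]{37B30, 58E05, 37C10}
\keywords{Conley index, $\ls$-flows, continuation, $E$-cohomology.}
\title[Continuation by switching flows]{Continuation of the Conley index in Hilbert spaces by switching between flows}
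\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the continuation principle for the $E$-cohomological Conley index of $\ls$-flows, due to Izydorek, Rot, Starostka, Styborski and Vandervorst. Paths that switch at most three times between two nearby flows define four nested pairs, which are index pairs for the two flows in turn. The middle inclusion induces the isomorphism of the indices. The argument needs neither regular index pairs nor uniform closeness of the flows, and it also shows that the index is well defined. An example shows that the compactness required of an $\ls$-flow must hold jointly along a continuation.
\end{abstract}

\maketitle

\section{Introduction}

The Conley index \cite{Con} is usually computed by deforming a flow to a simpler one, so its applications rest on invariance under continuation. For strongly indefinite problems, G\k{e}ba, Izydorek and Pruszko \cite{GIP} introduced $\ls$-flows, which are compact perturbations of a linear flow on a Hilbert space, and defined an index by Galerkin approximation. Starostka \cite{Sta} defined an index directly in the Hilbert space, by applying the $E$-cohomology of Abbondandolo \cite{Abb} to an index pair. The continuation principle for this index is the main theorem of Izydorek, Rot, Starostka, Styborski and Vandervorst \cite[Theorem 2.12]{IRSSV}. It underlies their comparison of the index with local Morse homology, and the proof of the Arnold conjecture on tori in \cite{SW}. In this paper we prove it by a more elementary argument, which avoids two difficulties met in \cite{IRSSV}.

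The first difficulty is that an index pair for a flow $\f$ need not be one for a nearby flow $\psi$. In \cite{IRSSV}, which has the only proof we know, Benci's pairs \cite{Ben} are formed for each flow separately and are mapped to one another by flowing up to an exit time. Uniform estimates then show that these maps respect the exit sets and that two triangles commute up to homotopy. We build the pairs from both flows at once, using paths that follow $\f,\psi,\f,\psi$ in this order. The resulting four pairs are nested by construction, so the only maps needed between them are inclusions (Lemma~\ref{lem:pairs}).

The second difficulty is that exit times can be discontinuous. In \cite{IRSSV} this is handled by Salamon's regularization \cite{Sal} and a continuity property of $E$-cohomology. We add one real coordinate, which becomes positive as soon as an orbit leaves the pair. Orbits then cannot return, so there is no need to stop them (Lemma~\ref{lem:vanish}).

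The statement needs one clarification. As in \cite{GIP}, we require the nonlinear parts of the flows in a continuation to be jointly compact. This is not written in \cite[Definition 2.11]{IRSSV}, but it follows from the uniform closeness used in the proof there, and the theorem is false without it (Remarks~\ref{rem:families} and~\ref{rem:example}).

Several ingredients are borrowed. The compactness argument of Lemma~\ref{lem:compact} is that of \cite{Sta} and \cite[Lemma 2.7]{IRSSV}, extended to broken orbits. For a single flow our pairs are variants of those of Conley and Benci. Interleaving the index pairs of two systems is a classical idea: four pairs are used in \cite{IRSSV}, and Mrozek \cite{Mro} argues with nested pairs and inclusions for maps of locally compact spaces. Lemma~\ref{lem:vanish} is a form of the Wa\.zewski principle, and the factorization through an excision in Lemma~\ref{lem:inclusion} is standard. We have not seen the switching construction or the extra coordinate elsewhere.

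Section~\ref{sec:prelim} contains the definitions and the statement, and Section~\ref{sec:proof} the proof. From Conley theory we assume nothing. From $E$-cohomology we assume three axioms, whose setting is discussed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\ls$-flows and index pairs}
Let $L$ be a bounded, invertible, selfadjoint operator on a real separable Hilbert space $\mH$. Let $E^\pm$ be its positive and negative spectral subspaces, with orthogonal projections $P^\pm$. An \emph{$\ls$-flow} is the flow $\f$ of
\[
\dot x=-Lx-K(x),
\]
where $K$ is globally Lipschitz and maps bounded sets to precompact sets. The sign is that of \cite{Sta,SW}; the proof in Section~\ref{sec:proof} works equally for the opposite sign. We write $x\cdot t=\f(t,x)$ when the flow is clear. By Gronwall's inequality $\f$ is bounded on bounded sets, so the remainder
\begin{equation}\label{eq:voc}
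\f(t,x)-e^{-tL}x=-\int_0^t e^{-(t-r)L}K(x\cdot r)\,dr
\end{equation}
maps bounded subsets of $\mR\times\mH$ to precompact sets.

Throughout, $U\subset\mH$ is closed and bounded. We put
\begin{align*}
\Inv(U,\f)&=\{x\mid x\cdot\mR\subset U\},\\
R(\f)&=\{\f(t,x)-e^{-tL}x\mid |t|\le1,\ x\in U\}.
\end{align*}
Thus $R(\f)$ is precompact. The set $U$ is an \emph{isolating neighborhood} for $\f$ if $\Inv(U,\f)\subset\interior U$.

\begin{definition}
Let $U$ be an isolating neighborhood for $\f$. An \emph{index pair} for $\f$ in $U$ is a pair of closed sets $A\subset N\subset U$ such that:
\begin{enumerate}[({I}1)]
\item if $x\in A$, $t\ge0$ and $x\cdot[0,t]\subset N$, then $x\cdot t\in A$;
\item if $x\in N$, $t>0$ and $x\cdot t\notin N$, then $x\cdot[0,t']\subset N$ and $x\cdot t'\in A$ for some $t'\in[0,t]$;
\item $\Inv(U,\f)\subset\interior(N\setminus A)$.\footnote{This is the usual condition, as in \cite{Sta} and in the proof of \cite[Lemma 3.1]{IRSSV}. Writing $\overline{N\setminus A}$ here would admit the pair $([-1,1],\{0\})$ for $\dot x=-x$.}
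\end{enumerate}
\end{definition}

\subsection{The $E$-cohomological Conley index}
An \emph{$E$-homotopy} between closed bounded pairs is a continuous homotopy of pairs of the form $M_tx+C(t,x)$. Here $M_t$ is a continuous path of linear automorphisms preserving $E^+$ and $E^-$, and $C$ has precompact image. The stages of such homotopies induce maps in $E$-cohomology $H_E^*$, functorially. We use the following axioms; see \cite[Theorem 0.2]{Abb}, in the form recalled in \cite[Section 2]{Sta}. All sets in them are closed and bounded.
\begin{enumerate}[({E}1)]
\item \emph{Homotopy.} $E$-homotopic maps induce the same homomorphism.
\item \emph{Strong excision.} The inclusion $(X,X\cap Y)\subset(X\cup Y,Y)$ induces an isomorphism.
\item \emph{Exactness.} For $Z\subset Y\subset X$ there is a long exact sequence
\[
\cdots\to H_E^q(X,Y)\to H_E^q(X,Z)\to H_E^q(Y,Z)\to H_E^{q+1}(X,Y)\to\cdots.
\]
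\end{enumerate}
We also use $H_E^*$ on $\mH\oplus\mR$, with $\mR$ added to $E^+$. By its definition \eqref{eq:HE}, this does not change the cohomology of pairs in $\mH$.

The \emph{$E$-cohomological Conley index} is $\ch(U,\f)=H_E^*(N,A)$, where $(N,A)$ is an index pair for $\f$ in $U$. That this makes sense is reproved in Corollary~\ref{cor:welldef}.

\begin{definition}\label{def:cont}
A \emph{continuation in $U$} is a family $\f_s$, $s\in[0,1]$, of $\ls$-flows with isolating neighborhood $U$ such that $(s,t,x)\mapsto\f_s(t,x)$ is continuous and
\begin{equation}\tag{K}\label{eq:K}
\textstyle\bigcup_{s}R(\f_s)\ \text{ is precompact.}
\end{equation}
\end{definition}

\begin{theorem}[Continuation principle]\label{thm:main}
If $\f_s$ is a continuation in $U$, then $\ch(U,\f_0)\cong\ch(U,\f_1)$.
\end{theorem}

\begin{remark}\label{rem:families}
Condition \eqref{eq:K} is automatic in the two situations that occur in \cite{IRSSV}. In Section~3 of that paper nearby flows are uniformly close. If $s\mapsto\f_s$ is continuous for uniform convergence on $[-1,1]\times U$, then for each $\epsilon>0$ the union in \eqref{eq:K} lies within $\epsilon$ of finitely many of the sets $R(\f_s)$, so it is precompact. In Section~4 of that paper the flows come from fields $L+K(s,\cdot)$, where $K$ is completely continuous on $[0,1]\times\mH$ and uniformly Lipschitz in $x$. Then \eqref{eq:K} follows from \eqref{eq:voc}.
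\end{remark}

\begin{remark}\label{rem:example}
Condition \eqref{eq:K} cannot be omitted. Let $\mH=L^2(0,1)$ and $L=\mathrm{Id}$, so that $E^-=0$ and $H_E^*$ is ordinary cohomology. Put $v_0=0$ and $v_s=s^{-1/2}\mathbf 1_{[0,s]}$ for $s>0$. The maps $K_s(x)=-2\ip{x}{v_s}v_s$ define the $\ls$-flows
\[
\f_s(t,x)=e^{-t}x+(e^t-e^{-t})\ip{x}{v_s}v_s.
\]
The family is jointly continuous, because $v_s\to0$ weakly as $s\to0$. The closed unit ball $U$ isolates $\{0\}$ for every $s$. For $s=0$ the pair $(U,\varnothing)$ is an index pair, so the index is concentrated in degree $0$. For $s=1$ an index pair is the product of a segment in $\mR v_1$, relative to its endpoints, with a ball in $v_1^\perp$. So the index is concentrated in degree $1$, and both indices are nonzero.
\end{remark}

\section{Proof of the Continuation Principle}\label{sec:proof}

Given two $\ls$-flows $\f$ and $\psi$, put $\eta_1=\eta_3=\f$ and $\eta_2=\eta_4=\psi$. A \emph{chain} is a path $\gamma\colon[a,b]\to\mH$ for which there are times $a=a_0\le a_1\le\dots\le a_4=b$ such that $\gamma$ is an orbit segment of $\eta_i$ on $[a_{i-1},a_i]$. It has \emph{type $\le k$} if we can take $a_k=b$, and \emph{type $\ge k$} if we can take $a_{k-1}=a$. Restrictions and time shifts preserve both types. An orbit segment of $\eta_k$ has both types, and a chain of type $\le k$ followed by one of type $\ge k$ is a chain.

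We say that $\ls$-flows $\psi_n$ \emph{converge to $\f$ on $U$} if $\bigcup_nR(\psi_n)$ is precompact and $\psi_n(t_n,x_n)\to\f(t,x)$ whenever $(t_n,x_n)\to(t,x)$ in $[-1,1]\times U$. An example is the constant sequence $\psi_n=\f$, for which chains are just orbit segments.

\begin{lemma}\label{lem:compact}
Let $\psi_n$ converge to $\f$ on $U$, and let $V$ be an open set containing $\Inv(U,\f)$. For all large $n$, every chain $\gamma\colon[-n,n]\to U$ of $\f$ and $\psi_n$ has $\gamma(0)\in V$.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $n$ there is such a chain $\gamma_n$ with $x_n:=\gamma_n(0)\notin V$. Fix $t\in\mR$ and let $n\ge|t|$. Cut $\gamma_n$ at the integers and at the switching times. Then $\gamma_n(t)$ is reached from $x_n$ in $m$ steps, each of which applies $\f$ or $\psi_n$ to a point of $U$ for a time in $[-1,1]$. Allowing steps of length zero, we may take $m$ to depend only on $t$. Hence
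\begin{equation}\label{eq:steps}
x_n=e^{tL}\gamma_n(t)-\sum_{i=1}^m e^{t_iL}c_i,\qquad |t_i|\le|t|,\quad c_i\in R(\f)\cup R(\psi_n).
\end{equation}
The sum lies in a compact set independent of $n$. The points $\gamma_n(t)$ lie in the bounded set $U$, and $\|P^\pm e^{tL}\|\to0$ as $t\to\mp\infty$. So for each $\epsilon>0$ all but finitely many of the points $P^\pm x_n$ lie within $\epsilon$ of a compact set. Thus $(x_n)$ is precompact, and we may assume $x_n\to x\notin V$.

Fix $t$ again, and pass to a subsequence along which the lengths of the $m$ steps converge. Taking limits one step at a time gives $\gamma_n(t)\to\f(t,x)$, so $\f(t,x)\in U$. As $t$ was arbitrary, $x\in\Inv(U,\f)\subset V$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $V\subset U$ be open and $T>0$. Suppose that
\begin{equation}\tag{$*$}\label{eq:star}
\text{every chain }\gamma\colon[-T,T]\to U\text{ has }\gamma(0)\in V.
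\end{equation}
For $k=1,\dots,4$ put
\begin{align*}
N_k&=\{\gamma(0)\mid\gamma\colon[-T,0]\to U\text{ is a chain of type}\le k\},\\
O_k&=\{\gamma(0)\mid\gamma\colon[0,T]\to V\text{ is a chain of type}\ge k\},
\end{align*}
and $A_k=N_k\setminus O_k$. Then $U$ is an isolating neighborhood for $\eta_k$, the pair $(N_k,A_k)$ is an index pair for $\eta_k$ in $U$, and
\[
(N_1,A_1)\subset(N_2,A_2)\subset(N_3,A_3)\subset(N_4,A_4).
\]
\end{lemma}

\begin{proof}
The $N_k$ increase and the $O_k$ decrease, which gives the inclusions. A chain of length $T$ depends continuously on either of its endpoints and on the lengths of its four pieces, and for each type these lengths range over a compact simplex. Hence $N_k$ is closed and $O_k$ is open, so $A_k$ is closed. Write $x\cdot t=\eta_k(t,x)$.

(I1) Let $x\cdot[0,t]\subset N_k$ and $x\cdot t\in O_k$; we must show that $x\in O_k$. Join a chain witnessing $x\in N_k$, the segment $x\cdot[0,t]$, and a chain witnessing $x\cdot t\in O_k$. The result is a chain $\gamma\colon[-T,t+T]\to U$. It lies in $V$ on $[0,t]$ by \eqref{eq:star}, and on $[t,t+T]$ by construction. So $\gamma|_{[0,T]}$, which has type $\ge k$, shows that $x\in O_k$.

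(I2) An orbit starting at $x\in N_k$ stays in $N_k$ as long as it stays in $U$: append it to a chain witnessing $x\in N_k$ and keep the last $T$ units of time. So an orbit that leaves $N_k$ first reaches a point of $N_k\cap\partial U$. This point lies in $A_k$, because $O_k\subset V\subset\interior U$.

(I3) By \eqref{eq:star} the invariant set $\Inv(U,\eta_k)$ lies in $V$, so $U$ isolates it. It therefore lies in the open set $\{x\mid x\cdot[-T,T]\subset V\}$, which is contained in $N_k\cap O_k=N_k\setminus A_k$.
\end{proof}

The next two lemmas concern a single $\ls$-flow.

\begin{lemma}\label{lem:vanish}
Let $(X,Y)$ be a closed bounded pair satisfying \emph{(I1)} and \emph{(I2)}. If, for some $T>0$, the set $X\setminus Y$ contains no orbit segment of length $T$, then $H_E^*(X,Y)=0$.
\end{lemma}

\begin{proof}
We may assume $X\neq\varnothing$. Identify $\mH$ with $\mH\times\{0\}\subset\mH\oplus\mR$ and consider the flow
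\[
\Phi_t(x,y)=\Bigl(x\cdot t,\ y+\int_0^t\dist(x\cdot r,X)\,dr\Bigr).
\]
The set $Z=\bigcup_{0\le t\le T}\Phi_t(Y)$ is bounded. It is closed because $\Phi$ is a flow and $[0,T]$ is compact. For $x\in X$ and $t\ge0$ we have $\Phi_t(x)\in X$ exactly when $x\cdot[0,t]\subset X$. So $X\cap Z=Y$ by (I1), and by (E2) the inclusion $j\colon(X,Y)\to(X\cup Z,Z)$ induces an isomorphism.

By (I2) and the hypothesis, the orbit of any $x\in X$ reaches $Y$ within time $T$ without leaving $X$. Thus $\Phi_t(x)$ lies in $X$ until that moment, and in $Z$ from then until time $T$. By \eqref{eq:voc}, the maps $\Phi_t$, $0\le t\le T$, form an $E$-homotopy with linear part $e^{-tL}\oplus1$. It joins $j$ to a map that factors through $(Z,Z)$. Since $H_E^*(Z,Z)=0$, the isomorphism $j^*$ is zero.
\end{proof}

\begin{lemma}\label{lem:inclusion}
An inclusion $(N,A)\subset(N',A')$ of index pairs for $\f$ in $U$ induces an isomorphism in $E$-cohomology.
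\end{lemma}

\begin{proof}
Factor the inclusion as
\[
(N,A)\subset(N,N\cap A')\subset(N\cup A',A')\subset(N',A').
\]
The middle map is an excision. By (E3) it suffices to show that $(N\cap A',A)$ and $(N',N\cup A')$ have zero cohomology, and we check that Lemma~\ref{lem:vanish} applies to them.

The first pair inherits (I1) from $(N,A)$. It satisfies (I2) because an orbit starting in $N\cap A'$ stays in $A'$ as long as it stays in $N$. The second pair inherits (I2) from $(N',A')$. It satisfies (I1) because an orbit segment in $N'$ can leave $N$ only after entering $A\subset A'$, and it then stays in $A'$.

The differences $(N\cap A')\setminus A$ and $N'\setminus(N\cup A')$ lie in $U$. Both miss $V=\interior N\setminus A'$, which is an open set containing $\Inv(U,\f)$ by (I3). By Lemma~\ref{lem:compact} with $\psi_n=\f$, every sufficiently long orbit segment in $U$ meets $V$. So neither difference contains such a segment.
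\end{proof}

\begin{corollary}\label{cor:welldef}
If $U$ is an isolating neighborhood for $\f$, then index pairs for $\f$ in $U$ exist, and any two have isomorphic $E$-cohomology.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:compact} and~\ref{lem:pairs}, with $\psi=\f$ and $V=\interior U$, give existence. Given index pairs $(N,A)$ and $(N',A')$, apply them with $V=\interior U\setminus(A\cup A')$ instead. Then $A\cap N_1\subset A_1$. An orbit starting in $N_1$ stays there as long as it stays in $U$, so $(N\cap N_1,A\cap N_1)$ is an index pair. It is contained in both $(N,A)$ and $(N_1,A_1)$. Lemma~\ref{lem:inclusion} gives $H_E^*(N,A)\cong H_E^*(N_1,A_1)$, and the same holds for $(N',A')$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $U$ be an isolating neighborhood for $\f$, and let $\psi_n$ converge to $\f$ on $U$. For all large $n$, the set $U$ is an isolating neighborhood for $\psi_n$ and $\ch(U,\psi_n)\cong\ch(U,\f)$.
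\end{theorem}

\begin{proof}
For large $n$, Lemma~\ref{lem:compact} gives \eqref{eq:star} with $\psi=\psi_n$, $T=n$ and $V=\interior U$. The inclusions of Lemma~\ref{lem:pairs} induce maps
\[
H_E^*(N_4,A_4)\xrightarrow{\ c\ }H_E^*(N_3,A_3)\xrightarrow{\ b\ }H_E^*(N_2,A_2)\xrightarrow{\ a\ }H_E^*(N_1,A_1).
\]
By Lemma~\ref{lem:inclusion} for $\f$, the map $ab$ is an isomorphism, so $b$ is injective. By the same lemma for $\psi_n$, the map $bc$ is an isomorphism, so $b$ is surjective. Thus $b$ is an isomorphism from $\ch(U,\f)$ to $\ch(U,\psi_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s_n\to s$, then $\f_{s_n}$ converges to $\f_s$ on $U$ by Definition~\ref{def:cont}. By Theorem~\ref{thm:local}, the isomorphism class of $\ch(U,\f_s)$ is locally constant in $s$, and hence constant on $[0,1]$.
\end{proof}

\begin{remark}
Uniform convergence on $[-1,1]\times U$ implies convergence on $U$ in our sense, as in Remark~\ref{rem:families}. So Theorem~\ref{thm:local} also gives the perturbative form of the principle, cf.\ \cite[Theorem 3.7]{IRSSV}: there is an $\epsilon>0$ such that every $\ls$-flow within $\epsilon$ of $\f$ on $[-1,1]\times U$ has $U$ as an isolating neighborhood, with the same index.
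\end{remark}

\appendix
\section{$E$-cohomology}\label{app}

For a finite-dimensional subspace $F\subset E^-$ write $X_F=X\cap(E^+\oplus F)$. The $E$-cohomology of a closed bounded pair is
\begin{equation}\label{eq:HE}
H_E^q(X,Y)=\varinjlim_F H^{q+\dim F}(X_F,Y_F),
\end{equation}
where $H^*$ is Alexander--Spanier cohomology and the limit is taken along Mayer--Vietoris homomorphisms.

Two conventions are in use for the words ``closed'' and ``continuous''. In \cite{Sta,IRSSV} the axioms are stated with no topology mentioned other than the norm, and we have followed these papers. Section~\ref{sec:proof} is valid for any theory on $\mH\oplus\mR$ satisfying (E1)--(E3). We do not claim to derive the axioms from \eqref{eq:HE} for arbitrary norm-closed pairs. Abbondandolo's construction, as recalled in \cite[Section 2.1]{SW}, uses the topology $\cT$ that is weak on $E^+$ and strong on $E^-$. We check that the proof holds in that convention too.

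Suppose then that $U$ and all pairs are $\cT$-closed, and that the flows are $\cT$-continuous on bounded sets. Interiors and the convergence of flows still refer to the norm. On bounded sets $\cT$ is induced by the metric
\[
d(x,y)=\|P^-(x-y)\|+\sum_j2^{-j}|\ip{x-y}{u_j}|,
\]
where $(u_j)$ is an orthonormal basis of $E^+$. In Lemma~\ref{lem:vanish}, measure the distance to $X$ with $d$. The sets $Z$ and $N_k$ are $\cT$-closed for the reasons already given. It remains to choose $V$ in Corollary~\ref{cor:welldef} and Theorem~\ref{thm:local} so that the $A_k$ are $\cT$-closed.

The set $S=\Inv(U,\f)$ is compact, by the argument following \eqref{eq:steps}. Put $W=\{x\mid d(x,S)<\epsilon\}$ and $V=W\cap\interior U$. For small $\epsilon$ this set misses any given bounded $\cT$-closed set disjoint from $S$, as Corollary~\ref{cor:welldef} requires.

We claim that $N_4\cap W\subset\interior U$ for small $\epsilon$ and large $n$, where $N_4$ is formed with $\psi=\psi_n$ and $T=n$. Otherwise there are points $x_j\in\partial U$ with $d(x_j,S)\to0$ that are endpoints of chains in $U$ of lengths $n_j\to\infty$. By \eqref{eq:steps} with $t<0$, the sequence $(P^+x_j)$ is precompact. A subsequence of $(x_j)$ converges to a point of $S$ in $\cT$, and hence in norm. This contradicts $S\subset\interior U$.

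By the claim, a chain of type $\ge k$ in $W$ that starts in $N_k$ cannot reach $\partial U$, so it stays in $V$. Hence $N_k\cap O_k$ is unchanged if $V$ is replaced by $W$ in the definition of $O_k$. It is therefore relatively $\cT$-open in $N_k$, and $A_k$ is $\cT$-closed.

\begin{thebibliography}{IRSSV}

\bibitem[Abb]{Abb} A.~Abbondandolo, \emph{A new cohomology for the Morse theory of strongly indefinite functionals on Hilbert spaces}, Topol. Methods Nonlinear Anal. \textbf{9} (1997), 325--382.

\bibitem[Ben]{Ben} V.~Benci, \emph{A new approach to the Morse--Conley theory and some applications}, Ann. Mat. Pura Appl. (4) \textbf{158} (1991), 231--305.

\bibitem[Con]{Con} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics \textbf{38}, Amer. Math. Soc., 1978.

\bibitem[GIP]{GIP} K.~G\k{e}ba, M.~Izydorek and A.~Pruszko, \emph{The Conley index in Hilbert spaces and its applications}, Studia Math. \textbf{134} (1999), 217--233.

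\bibitem[IRSSV]{IRSSV} M.~Izydorek, T.~O. Rot, M.~Starostka, M.~Styborski and R.~C.~A.~M. Vandervorst, \emph{Homotopy invariance of the Conley index and local Morse homology in Hilbert spaces}, J. Differential Equations \textbf{263} (2017), 7162--7186; arXiv:1612.05524.

\bibitem[Mro]{Mro} M.~Mrozek, \emph{Leray functor and cohomological Conley index for discrete dynamical systems}, Trans. Amer. Math. Soc. \textbf{318} (1990), 149--178.

\bibitem[Sal]{Sal} D.~Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. \textbf{291} (1985), 1--41.

\bibitem[Sta]{Sta} M.~Starostka, \emph{Morse cohomology in a Hilbert space via the Conley index}, J. Fixed Point Theory Appl. \textbf{17} (2015), 425--438; arXiv:1401.7811.

\bibitem[SW]{SW} M.~Starostka and N.~Waterstraat, \emph{The $E$-cohomological Conley index, cup-lengths and the Arnold conjecture on $T^{2n}$}, Adv. Nonlinear Stud. \textbf{19} (2019), 519--528; arXiv:1708.09631.

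\end{thebibliography}

\end{document}
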